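\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{openProb}{Open Problem}

\title{Exponential Time Lower Bounds for Two-Way Quantum Finite Automata and Sublogarithmic-Space Quantum Turing Machines with Quantum Heads}
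\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-way quantum finite automaton of Kondacs and Watrous keeps its input head in superposition. Exponential time lower bounds are known for small-space quantum machines whose head is classical. To our knowledge, no language in deterministic logarithmic space had been shown to require superpolynomial time when the head is quantum.

We prove such bounds. If a Kondacs--Watrous automaton recognizes a language with bounded error in time $T$, then two players who hold a prefix and a suffix of the input can decide membership by exchanging $O(\log T)$ \emph{classical} bits. Set disjointness therefore requires time $2^{\Omega(n)}$. It requires time $2^{n^{1-o(1)}}$ on every unitary quantum Turing machine that has quantum heads and uses $o(\log n)$ space. The bounds hold for arbitrary complex amplitudes, and they extend to machines that make a limited number of intermediate measurements.

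We also give a language that a constant-space machine with intermediate measurements recognizes in polynomial time, but that requires time $2^{n^{1/5-o(1)}}$ on every unitary $o(\log n)$-space machine. Thus the theorem that intermediate measurements can be eliminated from space-bounded quantum computation fails below logarithmic space.
\end{abstract}

\section{Introduction}\label{sec:intro}

Quantum memory is scarce, and it is natural to ask what can be computed with very little of it. This is also one of the few settings in which quantum advantage can be proved unconditionally. Kondacs and Watrous \cite{KW97} introduced the two-way quantum finite automaton (2QFA) in 1997 and showed that it recognizes $\{a^mb^m : m\in\mathbb N\}$ with bounded error in linear time. Two-way probabilistic automata need exponential time for this language \cite{GW86}, and they recognize only regular languages in polynomial time \cite{DS90}. The Kondacs--Watrous algorithm sends the head along several paths at once and lets the paths interfere.

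Ambainis and Watrous \cite{AW02} then defined the 2QCFA, which has a quantum register of constant size and a \emph{classical} head. Remscrim \cite{Rem21} proved the first exponential time lower bounds for that model. He showed that a 2QCFA recognizing $L$ in expected time $T(n)$ satisfies $\log T(n)=\Omega(C_L(n))$, where $C_L$ is the one-way deterministic communication complexity of $L$. He extended this to quantum Turing machines (QTMs) with classical heads and $o(\log n)$ space. Say \cite{Say25,Say26} has since derived time and space hierarchies from these bounds.

This method depends on the head being classical. In that case the effect of a prefix of the input is described by one quantum channel of constant dimension. A quantum head can cross the end of the prefix at many times in superposition, and no single channel of constant dimension records the resulting interference. One can simulate the machine by sending $O(1)$ qubits across the cut at each step, but this gives only polynomial lower bounds. Is there a simple language for which the original 2QFA model needs superpolynomial time? Does the answer change if the machine may make intermediate measurements?

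We answer both questions. Let $R_L(n)$ be the public-coin randomized communication complexity of membership in $L$, on inputs of length at most $n$, when one player holds a prefix and the other holds the rest.

\begin{theorem}\label{thm:intro}
If a Kondacs--Watrous 2QFA recognizes $L$ with bounded error in expected time $T(n)$, then $R_L(n)=O(\log T(n))$.
\end{theorem}

Let $L_{disj}$ consist of the strings $x\$y$ with $x,y\in\{0,1\}^*$, $|x|=|y|$, and no index $i$ such that $x_i=y_i=1$.

\begin{corollary}\label{cor:intro}
A Kondacs--Watrous 2QFA cannot recognize $L_{disj}$ with bounded error in expected time $2^{o(n)}$.
\end{corollary}

Our general result (Theorems~\ref{thm:main} and~\ref{thm:qtm}) allows work tapes, arbitrary quantum operations, and partitions of the input with several cuts. If a QTM with quantum heads uses space $s$ and time $T$, and its measurements give a nontrivial outcome at most $r$ times, then
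\[
R_L(n)\le 2^{O(s)}\,r\log T .
\]
For a unitary machine, in which only halting is observed, $r=1$. Such a machine needs time $2^{n^{1-o(1)}}$ for $L_{disj}$ in space $o(\log n)$, whereas polynomial time suffices in space $O(\log n)$. We obtain the same lower bound for detecting three-term arithmetic progressions and for the word problem of Thompson's group $F$.

The dependence on $r$ cannot be removed. Fefferman and Remscrim \cite{FR21} (see also \cite{GRZ21}) proved that intermediate measurements can be eliminated efficiently when the space is at least logarithmic. Below that threshold they cannot, even if the simulating machine has quantum heads.

\begin{theorem}\label{thm:sep}
There is a language $L_{sep}$ that a 2QFA with intermediate measurements recognizes with bounded error in expected polynomial time, and for which every bounded-error unitary QTM using space $o(\log n)$ needs time $2^{n^{1/5-o(1)}}$.
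\end{theorem}

Our main tool is a version of Hennie's crossing sequences \cite{Hen65} indexed by frequency. Between measurements, the machine applies the same operator at each step. So at a fixed complex frequency $z$, each player's part of the tape is summarized by a matrix of constant size. The difficulty is that the frequencies that matter may form a set of measure about $1/T$, whose location depends on both players' inputs. The players find this set by a guided random walk in the hyperbolic disc, which takes $O(\log T)$ steps. By the Schwarz lemma, each step moves their matrices a bounded hyperbolic distance. Each step therefore costs only $O(1)$ bits in expectation.

Several ingredients have earlier sources. Generating functions and Parseval's identity were used to compute absorption probabilities of quantum walks in \cite{ABNVW01}. The matrices we use are first-return Schur functions, as in \cite{GVWW13,BGVW14}. The guided walk is a Doob transform \cite{Doo57}. The algorithm behind Theorem~\ref{thm:sep} uses the length test of \cite{AW02} and the idea, due to Aaronson and Drucker \cite{AD11}, of detecting a small bias by accumulating small rotations.

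Section~\ref{sec:prelim} defines the models and recalls the geometry we need. Section~\ref{sec:crossing} introduces crossing functions, and Section~\ref{sec:lower} proves the lower bound for 2QFA. Section~\ref{sec:qtm} treats QTMs, and Section~\ref{sec:groups} treats word problems. Section~\ref{sec:sep} proves Theorem~\ref{thm:sep}, and Section~\ref{sec:discussion} states open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definition of the 2QFA Model}\label{sec:model}

We use the general form of the model, following Yakary{\i}lmaz and Say \cite{YS11}. A \emph{2QFA} is a tuple $M=(Q,\Sigma,\Omega,\delta,q_0)$. Here $Q$ is a finite set of states, $q_0\in Q$ is the start state, $\Sigma$ is the input alphabet, and $\Omega$ is a finite set of \emph{outcomes}. One outcome, written $0$, is \emph{silent}. Among the others, some are accepting and some are rejecting.

On input $w\in\Sigma^n$, the tape is circular and holds $w_0w_1\cdots w_{n+1}=\#_Lw\#_R$. For $\omega\in\Omega$, define an operator on $\C^{Q\times\mathbb Z_{n+2}}$ by
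\[
K_\omega\ket{q,j}=\sum_{q'\in Q}\ \sum_{d\in\{-1,0,1\}}\delta(q,w_j,q',d,\omega)\ket{q',j+d}.
\]
The amplitudes $\delta(\cdot)$ are arbitrary complex numbers, subject to $\sum_\omega K_\omega^\dagger K_\omega=I$ for every input. The machine starts in $\ket{q_0,0}$. In state $\psi$, a step has outcome $\omega$ with probability $\norm{K_\omega\psi}^2$ and leads to the state $K_\omega\psi/\norm{K_\omega\psi}$. The machine halts at the first accepting or rejecting outcome. We call $k=|Q||\Omega|$ the \emph{size} of $M$.

A step whose outcome is not silent is a \emph{click}. We call $M$ \emph{unitary} if every click halts the machine. A Kondacs--Watrous automaton applies a unitary $U$ and then measures whether its state is accepting, rejecting or neither. It is a unitary 2QFA, with operators $P_{acc}U$, $P_{rej}U$ and $K_0=P_{non}U$.

\begin{definition}
Let $\epsilon<1/2$. We say that $M$ \emph{recognizes $L$ with error $\epsilon$ in time $T(n)$ with $r(n)$ clicks} if the following holds for all $w$ with $|w|\le n$. If $w\in L$, then with probability at least $1-\epsilon$ the machine accepts within $T(n)$ steps and $r(n)$ clicks. If $w\notin L$, then it accepts with probability at most $\epsilon$.
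\end{definition}

By Markov's inequality, bounds on the expected time and the expected number of clicks imply bounds of this kind. The cost is a constant factor in $T$ and $r$ and a slightly larger $\epsilon$. We assume throughout that $T\ge2$ and $1\le r\le T$.

It is convenient to keep the most recent outcome as a label. Let $H$ have orthonormal basis $\ket{q,\omega,j}$, and let $P_\omega$ project onto the label $\omega$. Define $W$ on $H$ by
\[
W\ket{q,0,j}=\sum_{q',d,\omega}\delta(q,w_j,q',d,\omega)\ket{q',\omega,j+d},
\qquad W\ket{q,\omega,j}=0\quad(\omega\ne0).
\]
Then $W^\dagger W=P_0$. Suppose the machine is in state $\psi\in P_0H$, and let $\omega\neq0$. The vector $P_\omega W^t\psi$ is its unnormalized state in the event that the next click comes after $t$ steps and has outcome $\omega$. If that click does not halt the machine, the label is reset to $0$ and the computation continues.

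\subsection{Communication Complexity}

A \emph{$c$-partition} assigns each input position to Alice or to Bob, so that the owner changes at most $c$ times from left to right. The players know the partition and their own symbols. They share random coins and have unlimited computational power. Let $R_{L,c}(n)$ be the worst-case number of bits they need to decide membership in $L$ with error $1/3$, maximized over lengths at most $n$ and over $c$-partitions. Thus $R_L=R_{L,1}$.

We use one known lower bound \cite{KS92,Raz92}. If Alice holds $x\in\{0,1\}^\ell$ and Bob holds $y\in\{0,1\}^\ell$, then deciding whether $x_i=y_i=1$ for some $i$ requires $\Omega(\ell)$ bits. This is the \emph{disjointness problem}.

\subsection{Hyperbolic Distance Between Matrices}

Let $\B$ be the set of linear maps of operator norm less than $1$ between two given Hilbert spaces of dimension at most $m$. The unit disc is the one-dimensional case, and it carries the Poincar\'e distance, normalized by $\dist(0,z)=\artanh|z|$. The \emph{Carath\'eodory distance} $\dist(X,X')$ on $\B$ is the supremum of the Poincar\'e distance between $\varphi(X)$ and $\varphi(X')$, over all holomorphic maps $\varphi$ from $\B$ to the disc. We use three standard facts \cite{Har74,JP13}:
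\begin{itemize}
\item holomorphic maps between such balls do not increase $\dist$;
\item $\dist(0,X)=\artanh\norm{X}$;
\item for each $X\in\B$, some biholomorphism of $\B$ takes $0$ to $X$.
\end{itemize}
We also use the usual volume bound: the unit ball of a real normed space of dimension $D$ has a $\gamma$-net of size at most $(3/\gamma)^D$, for $\gamma\le1$.

\begin{lemma}\label{lem:geo}
\begin{enumerate}[(i)]
\item If $\Phi:\B\to\C$ is holomorphic and $\Re\Phi>0$, then
\[
|\ln\Re\Phi(X)-\ln\Re\Phi(X')|\le2\dist(X,X').
\]
\item For every $X\in\B$ and every integer $l\ge1$, the set $\{Y:\dist(X,Y)\le2\}$ has a $2^{-l}$-net, with respect to $\dist$, of size $2^{O(m^2l)}$. The implied constant is absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\zeta(X')=(\Phi(X')-\Phi(X))/(\Phi(X')+\overline{\Phi(X)})$. This maps $\B$ holomorphically to the disc and vanishes at $X$, so $|\zeta(X')|\le\tanh\dist(X,X')$. The ratio $\Re\Phi(X')/\Re\Phi(X)$ equals $(1-|\zeta|^2)/|1-\zeta|^2$. It therefore lies between $e^{-2\artanh|\zeta|}$ and $e^{2\artanh|\zeta|}$.

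(ii) Biholomorphisms are isometries, so we may assume $X=0$. The set is then $\{Y:\norm Y\le\tanh2\}$. For $Y$ in this set, $\B$ contains the norm ball of radius $1-\tanh 2$ about $Y$. Hence $\dist(Y,Y')\le\artanh\big(\norm{Y-Y'}/(1-\tanh2)\big)$ for $Y'$ in that ball. So a norm net whose mesh is a small constant times $2^{-l}$ suffices. The real dimension is at most $2m^2$, and the volume bound applies.
\end{proof}

\section{2QFA Crossing Functions}\label{sec:crossing}

Fix a 2QFA of size $k$, an input $w$, and a $c$-partition with $c\ge1$. Give both end-markers to Bob.

\subsection{Sharing a State Between Two Players}

Call a cell a \emph{boundary cell} if one of its neighbors has a different owner, and an \emph{inner cell} otherwise. There are at most $2c+4$ boundary cells. The players begin by exchanging the symbols in the boundary cells and in their neighbors. This costs $O(c\log(|\Sigma|+1))$ bits.

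Write $H=H_A\oplus H_B$ according to the owner of the cell under the head. Let $\partial=\partial_A\oplus\partial_B$ be the span of the basis vectors at boundary cells. We write $P_V$ for the orthogonal projection onto a subspace $V$. Alice knows the restriction of $W$ to $H_A$, and Bob knows its restriction to $H_B$.

\begin{definition}
A vector $\psi\in H$ is \emph{shared} if $\psi=\psi_\partial+\alpha u_A+\beta u_B$, where
\begin{itemize}
\item $u_A$ is a unit vector supported on Alice's inner cells and known to Alice;
\item $u_B$ is a unit vector supported on Bob's inner cells and known to Bob;
\item Bob knows $\psi_\partial\in\partial$ and the numbers $\alpha,\beta$.
\end{itemize}
If a player has no inner cells, the corresponding term is omitted.
\end{definition}

The start state is shared. Normalizing a shared vector, or resetting its label, needs no communication.

For the rest of this section, fix a shared unit vector $\psi\in P_0H$. Put
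\[
E_A=\partial_A\oplus\C u_A,\qquad I_A=H_A\cap E_A^\perp,\qquad S_A=P_\partial WH_A\oplus\C u_A .
\]
Define $E_B,I_B,S_B$ in the same way, and let $E=E_A\oplus E_B$. Then $\psi\in E$ and
\[
\dim E\le m:=(2c+4)k+2 .
\]
The players describe vectors and operators on $E$ by their coordinates in the basis formed by the boundary basis vectors, $u_A$ and $u_B$. In these coordinates both players know $S_A$ and $S_B$, because they have exchanged the symbols near the boundary.

\begin{lemma}\label{lem:orth}
We have $WH_A\subseteq S_A\oplus I_A$, $WH_B\subseteq S_B\oplus I_B$, and $S_A\perp S_B$.
\end{lemma}
\begin{proof}
One step from a cell of Alice cannot reach an inner cell of Bob, and vice versa. This gives the two inclusions. It also shows that, for $a\in H_A$ and $b\in H_B$,
\[
\langle P_\partial Wa,P_\partial Wb\rangle=\langle Wa,Wb\rangle=\langle a,P_0b\rangle=0 .
\]
Finally, $u_A$ and $u_B$ are orthogonal to $\partial$ and to each other.
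\end{proof}

\subsection{Definition and Properties of Crossing Functions}

\begin{definition}
For $|z|<1$, define $v_A(z):E_A\to H_A$ and $f_A(z):E_A\to S_A$ by
\[
v_A(z)=\sum_{t\ge0}(zP_{I_A}W)^t\big|_{E_A},\qquad f_A(z)=zP_EWv_A(z).
\]
We call $f_A$ Alice's \emph{crossing function}. Bob's functions $v_B$ and $f_B$ are defined in the same way.
\end{definition}

The coefficient of $z^t$ in $f_A$ describes the paths that start in $E_A$ and first return to $E$ after $t$ steps. Each player can compute their own two functions.

Let $\B_A$ be the open unit ball of maps $E_A\to S_A$, and let $\B_B$ be that of maps $E_B\to S_B$. For $X\in\B_A$ and $Y\in\B_B$, let $X\oplus Y$ be the operator on $E$ that sends $e_A+e_B$ to $Xe_A+Ye_B$. Its norm is $\max(\norm X,\norm Y)<1$, by Lemma~\ref{lem:orth}. With inner products linear in the second argument, define
\[
\Phi(X,Y)=2\big\langle\psi,(I-X\oplus Y)^{-1}\psi\big\rangle-1 .
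\]
Bob can evaluate $\Phi$ at any given pair of matrices.

To describe the computation up to the next click, define
\[
g(z)=\sum_{t\ge0}z^tW^t\psi,\qquad
\rho(z)=\sum_{\omega\ne0}P_\omega g(z)g(z)^\dagger P_\omega,\qquad
\rho_t=\sum_{\omega\ne0}P_\omega(W^t\psi)(W^t\psi)^\dagger P_\omega .
\]
Thus $\rho_t$ is the unnormalized mixed state in the event that the next click comes after exactly $t$ steps.

\begin{lemma}\label{lem:cross}
The following statements hold for $|z|<1$.
\begin{enumerate}[(i)]
\item The functions $f_A,f_B$ are holomorphic and have norm at most $|z|$. The maps $v_A(z),v_B(z)$ have norm at most $1/(1-|z|)$.
\item Let $e=e_A+e_B=(I-f_A(z)\oplus f_B(z))^{-1}\psi$. Then $g(z)=v_A(z)e_A+v_B(z)e_B$.
\item The function $\Phi$ is holomorphic and $\Re\Phi>0$. The function
\[
h(z)=\Re\Phi(f_A(z),f_B(z))
\]
is positive and harmonic, with $h(0)=1$ and $\Tr\rho(z)\le h(z)$.
\item For $0\le R<1$, the average of $\rho(z)$ over the circle $|z|=R$ is $\sum_tR^{2t}\rho_t$.
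\end{enumerate}
\end{lemma}
\begin{proof}
(i) Holomorphy and the bound on $v_A$ follow from $\norm W\le1$. For $a\in E_A$, write $v_A(z)a=a+a'$ with $a'\in I_A$. The definition of $v_A$ and Lemma~\ref{lem:orth} give
\begin{equation}\label{eq:flow}
zWv_A(z)a=f_A(z)a+a' .
\end{equation}
Hence $\norm{f_A(z)a}^2+\norm{a'}^2\le|z|^2(\norm a^2+\norm{a'}^2)$, and so $\norm{f_A(z)a}\le|z|\norm a$. Bob's functions are treated in the same way.

(ii) By \eqref{eq:flow}, $(I-zW)v_A(z)e_A=e_A-f_A(z)e_A$, and similarly for Bob. The sum of these two vectors is $\psi$. Since $g(z)=(I-zW)^{-1}\psi$, the claim follows.

(iii) Holomorphy is clear. For any operator $C$ with $\norm C<1$, the vector $v=(I-C)^{-1}\psi$ satisfies
\begin{equation}\label{eq:energy}
2\Re\langle\psi,v\rangle-1=\norm v^2-\norm{v-\psi}^2=\norm v^2-\norm{Cv}^2>0 .
\end{equation}
Taking $C=X\oplus Y$ gives $\Re\Phi>0$. So $h$ is positive and harmonic, and $h(0)=\Phi(0,0)=1$. By (ii), $P_Eg(z)=e$, and hence $\langle\psi,g(z)\rangle=\langle\psi,e\rangle$. Taking $C=zW$ in \eqref{eq:energy} now gives
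\[
h(z)=\norm{g(z)}^2-|z|^2\norm{P_0g(z)}^2\ge\norm{(I-P_0)g(z)}^2=\Tr\rho(z).
\]

(iv) Expand $g(z)g(z)^\dagger$. The terms $z^t\bar z^{t'}$ with $t\ne t'$ average to zero.
\end{proof}

\begin{remark}
Part (iv) says that the mixture over the time of the click is also a mixture over frequencies. One could try to choose $z$ uniformly on a circle close to the unit circle and output a state according to $\rho(z)$. But $\Tr\rho(z)$ can be of order $T$ on a short arc, so $\rho(z)$ does not define a probability distribution. We will choose $z$ with density $h$ and use $\rho(z)/h(z)$.
\end{remark}

\section{Lower Bounds on the Running Time of 2QFA}\label{sec:lower}

\subsection{A Random Walk in the Disc}

For $|z|<1$, let $\varphi_z(u)=(z+u)/(1+\bar zu)$. This is an automorphism of the disc that takes $0$ to $z$. The \emph{free walk} is defined by $Z_0=0$ and $Z_{j+1}=\varphi_{Z_j}(u_j)$, where the $u_j$ are independent and uniform on the circle $|u|=1/2$. Each step has hyperbolic length $\artanh\frac12<1$. Multiplying all the $u_j$ by a common phase multiplies every $Z_j$ by that phase. So the law of $Z_j$ is invariant under rotations.

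\begin{lemma}\label{lem:walk}
Let $T\ge2$ and $0<\eta<1/2$. There is a $J=O(\log(T/\eta))$ for which the numbers $c_t=\E|Z_J|^{2t}\in[0,1]$ satisfy $c_t\ge1-\eta$ for all $t\le T$. Moreover, every path of the walk satisfies $1-|Z_J|\ge3^{-J}/2$.
\end{lemma}
\begin{proof}
Let $Y_j=-\ln(1-|Z_j|^2)$. The identity $1-|\varphi_z(u)|^2=(1-|z|^2)(1-|u|^2)/|1+\bar zu|^2$ gives
\[
Y_{j+1}-Y_j=\ln\tfrac43+2\ln|1+\bar Z_ju_j| .
\]
This is at most $\ln3$, which proves the last claim.

The second term on the right is bounded. It has conditional mean zero, because $u\mapsto\ln|1+\bar Z_ju|$ is harmonic. Since $\ln\frac43>\frac14$, Azuma's inequality gives $\Pr[Y_J<J/4]\le e^{-\Omega(J)}$. Choose $J$ so that this probability is at most $\eta/2$ and $e^{-J/4}\le\eta/(2T)$. Then, for $t\le T$,
\[
c_t\ge(1-\eta/2)\big(1-\eta/(2T)\big)^T\ge1-\eta.\qedhere
\]
\end{proof}

The \emph{guided walk} also starts at $0$. From a point $z$, it moves to $z'=\varphi_z(u)$, where $u$ has density $h(z')/h(z)$ with respect to the uniform distribution on $|u|=1/2$. This is a probability density, by the mean value property of $h\circ\varphi_z$. By Lemma~\ref{lem:geo}(i), it is at most $e^{2\artanh(1/2)}=3$.

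The densities telescope. So the law of the first $J$ guided steps has density $h(Z_J)$ with respect to the law of the first $J$ free steps. Rotation invariance and Lemma~\ref{lem:cross}(iv) now give
\begin{equation}\label{eq:doob}
\E_{\mathrm{guided}}\left[\frac{\rho(Z_J)}{h(Z_J)}\right]=\E_{\mathrm{free}}\big[\rho(Z_J)\big]=\sum_tc_t\rho_t .
\end{equation}

The next lemma is the heart of the proof. The cost of a step does not grow as the walk approaches the unit circle.

\begin{lemma}\label{lem:sample}
The players can sample $J$ steps of the guided walk exactly, so that both know the result, with $O(m^2J)$ bits of expected communication.
\end{lemma}
\begin{proof}
The players maintain the current point $z$ and a matrix $X\in\B_A$, known to both, with $\dist(X,f_A(z))\le1$. Initially $z=0$ and $X=0$.

They take each step by rejection sampling. In one \emph{trial}, the public coins supply a uniform point $u$ with $|u|=1/2$ and a uniform number $\tau\in[0,1]$. Let $z'=\varphi_z(u)$. The trial \emph{succeeds} if
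\[
\tau\le\theta:=\frac{h(z')}{3h(z)} .
\]
Since $\theta\le1$, a trial succeeds with probability exactly $1/3$. Conditioned on success, $z'$ has the law of a guided step.

It remains to decide whether a trial succeeds. The map $f_A$ is holomorphic from the disc to $\B_A$, so $\dist(f_A(z),f_A(z'))\le\dist(z,z')<1$. Hence both $f_A(z)$ and $f_A(z')$ lie within distance $2$ of $X$. For $l=1,2,\ldots$, the players proceed as follows.

Alice names points $X_l$ and $X_l'$ of the net in Lemma~\ref{lem:geo}(ii) that lie within $2^{-l}$ of $f_A(z)$ and $f_A(z')$, respectively. This costs $O(m^2l)$ bits. Bob computes
\[
\theta_l=\frac{\Re\Phi(X_l',f_B(z'))}{3\Re\Phi(X_l,f_B(z))} .
\]
Lemma~\ref{lem:geo}(i), applied to the first argument of $\Phi$, shows that $|\ln\theta_l-\ln\theta|\le4\cdot2^{-l}$. If $\tau$ lies outside the interval $[\theta_le^{-4\cdot2^{-l}},\theta_le^{4\cdot2^{-l}}]$, then Bob knows the result of the trial and announces it. Otherwise he asks for the next level.

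This interval does not depend on $\tau$, and its length is $O(2^{-l})$. Given all earlier trials, the expected cost of a trial is therefore $\sum_lO(m^2l2^{-l})=O(m^2)$. After a success, the players replace $z$ by $z'$ and $X$ by $X_1'$, which restores the invariant. The expected number of trials is $3J$.
\end{proof}

\subsection{A Dwork--Stockmeyer Lemma for Quantum Heads}

We first simulate the machine from one click to the next. Let $J$ and $c_t$ be as in Lemma~\ref{lem:walk}. They depend only on $T$ and $\eta$.

\begin{lemma}\label{lem:click}
Let $\psi\in P_0H$ be a shared unit vector. With $O(m^2\log(T/\eta))$ bits of expected communication, the players can either declare failure or produce an outcome $\omega\ne0$ and a shared unit vector $\chi\in P_\omega H$. Setting $\chi=0$ on failure, they can do so in such a way that, in trace norm,
\[
\Big\lVert\,\E[\chi\chi^\dagger]-\sum_tc_t\rho_t\Big\rVert_1\le\eta .
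\]
\end{lemma}
\begin{proof}
The players sample $z=Z_J$ by Lemma~\ref{lem:sample}. By \eqref{eq:doob}, it is enough to ensure that, for each value of $z$, the conditional mean of $\chi\chi^\dagger$ is within $\eta$ of $\rho(z)/h(z)$.

Put $\lambda=3^J$, so that $1-|z|\ge1/(2\lambda)$. By Lemma~\ref{lem:cross}(i), the norms of $(I-f_A(z)\oplus f_B(z))^{-1}$, $v_A(z)$, $v_B(z)$ and $g(z)$ are at most $2\lambda$. By Lemma~\ref{lem:geo}(i), $h(z)\ge(1-|z|)/(1+|z|)\ge1/(4\lambda)$. Let $\gamma$ be a sufficiently small absolute constant times $\eta\lambda^{-5}$. The players exchange three messages.

\begin{enumerate}[(1)]
\item Alice sends $f_A(z)$ to within $\gamma$ in operator norm. From this Bob computes the vector $e$ of Lemma~\ref{lem:cross}(ii), and the number $h(z)=2\Re\langle\psi,e\rangle-1$, each with error $O(\lambda^2\gamma)$.

\item Bob sends the $E_A$-part of his estimate of $e$, to within $\gamma$. Each player applies $v_A(z)$ or $v_B(z)$ to their part of the estimate. They now hold the two parts of a vector $\tilde g$ with $\norm{\tilde g-g(z)}=O(\lambda^3\gamma)$.

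\item Alice writes her part of $(I-P_0)\tilde g$ as a vector in $(I-P_0)\partial_A$ plus $\sum_{\omega\ne0}\alpha_\omega u_{A,\omega}$. Here each $u_{A,\omega}\in P_\omega H$ is a unit vector supported on her inner cells. She sends these $O(m)$ coordinates, to within $\gamma$ in Euclidean norm.
\end{enumerate}

By the volume bound, the messages cost $O(m^2\log(\lambda/\gamma))=O(m^2\log(T/\eta))$ bits in total.

The rounded coordinates and Bob's part of $(I-P_0)\tilde g$ define a vector $\tilde\chi=\sum_{\omega\ne0}\tilde\chi_\omega$. Each $\tilde\chi_\omega\in P_\omega H$ is shared, and $\norm{\tilde\chi-(I-P_0)g(z)}=O(\lambda^3\gamma)$. The map $C\mapsto\sum_\omega P_\omega CP_\omega$ does not increase the trace norm. Hence
\[
\Big\lVert\sum_{\omega\ne0}\tilde\chi_\omega\tilde\chi_\omega^\dagger-\rho(z)\Big\rVert_1=O(\lambda^4\gamma).
\]

Let $\tilde h$ be the larger of $\norm{\tilde\chi}^2$ and Bob's estimate of $h(z)$. Since $\Tr\rho(z)\le h(z)$, we have $|\tilde h-h(z)|=O(\lambda^4\gamma)$. Bob announces $\omega$ with probability $\norm{\tilde\chi_\omega}^2/\tilde h$, and declares failure with the remaining probability. On outcome $\omega$, the output is $\chi=\tilde\chi_\omega/\norm{\tilde\chi_\omega}$. The conditional mean of $\chi\chi^\dagger$ is $\sum_\omega\tilde\chi_\omega\tilde\chi_\omega^\dagger/\tilde h$. It differs from $\rho(z)/h(z)$ by $O(\lambda^5\gamma)$, which is at most $\eta$.
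\end{proof}

\begin{theorem}\label{thm:main}
Suppose that, on inputs of length at most $n$, a 2QFA of size $k$ recognizes $L$ with error $\epsilon<1/2$ in time $T$ with $r$ clicks. Then, for every $c\ge1$,
\[
R_{L,c}(n)=O(c^2k^2\,r\log T),
\]
where the implied constant depends only on $\epsilon$ and $|\Sigma|$.
\end{theorem}
\begin{proof}
Let $\eta=(1-2\epsilon)/(16r)$. Beginning with the start state, the players apply Lemma~\ref{lem:click} at most $r$ times. They accept on an accepting outcome. They reject on a rejecting outcome, on failure, or when the $r$ applications are used up. In all other cases they reset the label of $\chi$ and continue from the resulting shared vector. Since $r\le T$, the expected cost is $O(m^2r\log T)$, where $m=O(ck)$.

We compare this protocol with the following \emph{damped process}. Run the machine for at most $r$ clicks. When a click comes $t$ steps after the previous click (or after the start), abort with probability $1-c_t$.

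Let $a_i(\psi)$ be the probability that the damped process accepts from $\psi$ with $i$ clicks left. We claim that the protocol, started from a shared unit vector $\psi$ with $i$ applications left, accepts with probability within $i\eta$ of $a_i(\psi)$. For $i=0$, both probabilities are zero. For the inductive step, let $0\le B\le I$ be the operator on $H$ that gives the probability that the damped process accepts from the state just after a click, with $i$ further clicks left. Then
\[
a_{i+1}(\psi)=\Tr\Big(B\sum_tc_t\rho_t\Big).
\]
By induction, the protocol accepts with probability within $i\eta$ of $\Tr(B\,\E[\chi\chi^\dagger])$. By Lemma~\ref{lem:click}, this is within $\eta$ of $a_{i+1}(\psi)$. This proves the claim.

If $w\notin L$, the damped process accepts with probability at most $\epsilon$. If $w\in L$, it accepts with probability at least $(1-\eta)^r(1-\epsilon)$, by Lemma~\ref{lem:walk}. So the protocol errs with probability at most $\epsilon+2r\eta=\epsilon+(1-2\epsilon)/8$.

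Stop the protocol once its cost exceeds $8/(1-2\epsilon)$ times the bound on its expected cost. The error is then at most $\epsilon+(1-2\epsilon)/4<1/2$. A constant number of repetitions reduces it to $1/3$.
\end{proof}

Theorem~\ref{thm:intro} is the case $c=r=1$.

\subsection{Lower Bounds for Particular Languages}

Let $L_{3ap}$ be the set of binary strings that contain three equally spaced ones. Remscrim \cite{Rem21} proved a lower bound for this language when the head is classical.

\begin{lemma}\label{lem:hard}
We have $R_{L_{disj}}(n)=\Omega(n)$ and $R_{L_{3ap}}(n)\ge n^{1-o(1)}$.
\end{lemma}
\begin{proof}
The first claim is the disjointness bound.

For the second, let $N=\lfloor(n-1)/6\rfloor$. By Behrend's theorem \cite{Beh46}, some set $D\subseteq\{1,\ldots,N\}$ of size $N^{1-o(1)}$ contains no three-term progression. Given $X,Y\subseteq D$, form a string with positions $-3N,\ldots,3N$. Place ones at $0$, at $-(2N+b)$ for $b\in X$, and at $2N+b$ for $b\in Y$.

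Two ones on the same side of $0$ are less than $N$ apart, and each is more than $2N$ away from every one that is not on that side. No progression lies within a single side. So every progression consists of a one on the left, the one at $0$, and a one on the right. Such a progression exists exactly when $X\cap Y\ne\emptyset$.
\end{proof}

\begin{corollary}\label{cor:lang}
A bounded-error 2QFA that runs in time $T(n)$ with $r(n)$ clicks satisfies $r(n)\log T(n)=\Omega(n)$ if it recognizes $L_{disj}$, and $r(n)\log T(n)\ge n^{1-o(1)}$ if it recognizes $L_{3ap}$.
\end{corollary}

Taking $r=1$ gives Corollary~\ref{cor:intro}.

\section{Lower Bounds on the Running Time of Small-Space QTMs}\label{sec:qtm}

A \emph{QTM with quantum heads} is a 2QFA with a work tape added \cite{YS11}. Its basis states record the finite control, the contents of the work tape, and the positions of both heads. All of these may be in superposition. The amplitudes of a step depend on the control state and the two scanned symbols. A step rewrites the scanned work symbol, moves each head by at most one cell, and yields an outcome in $\Omega$. As before, $\sum_\omega K_\omega^\dagger K_\omega=I$.

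Clicks and unitary machines are defined as in Section~\ref{sec:model}. The unitary machines are essentially those of Watrous \cite{Wat99}. The machine \emph{uses space $s(n)\ge1$} if, on inputs of length at most $n$, every basis state that occurs with nonzero amplitude has its work head and its nonblank symbols within $s(n)$ cells of the origin.

\begin{theorem}\label{thm:qtm}
Suppose that a QTM with quantum heads recognizes $L$ with bounded error in space $s(n)$ and time $T(n)$, with $r(n)$ clicks. Then, for each fixed $c$,
\[
R_{L,c}(n)\le2^{O(s(n))}\,r(n)\log T(n).
\]
\end{theorem}
\begin{proof}
Fix $n$, and let $s=s(n)$. We build a 2QFA whose states are the triples (control state, work tape, work head position) that fit within $s+1$ cells of the origin.

On triples that fit within $s$ cells, it uses the transitions of the QTM. On each remaining triple, it leaves the basis state unchanged and gives a new rejecting outcome. The two kinds of transition have different outcomes, so the condition $\sum_\omega K_\omega^\dagger K_\omega=I$ still holds.

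On inputs of length at most $n$, the remaining triples never carry amplitude, so the 2QFA behaves exactly as the QTM does. Its size is $2^{O(s)}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:qtm}
A bounded-error QTM with quantum heads that recognizes $L_{disj}$ or $L_{3ap}$ in space $o(\log n)$ satisfies $r(n)\log T(n)\ge n^{1-o(1)}$. In particular, a unitary one needs time $2^{n^{1-o(1)}}$.
\end{corollary}

\begin{remark}
The space threshold is sharp. Both languages are in deterministic logarithmic space, and hence in reversible logarithmic space \cite{LMT00}. So a unitary QTM recognizes them in space $O(\log n)$ and polynomial time.
\end{remark}

\section{The Word Problem of a Group}\label{sec:groups}

The word problem $W_G$ of a finitely generated group $G$ is the set of words, over the generators and their inverses, that represent the identity. With one cut, $W_G$ is an equality test between two group elements, so $R_{W_G}(n)=O(1)$. With three cuts it can be hard.

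\begin{theorem}
Suppose $G$ contains the restricted wreath product $A\wr\mathbb Z$ of a nonabelian group $A$. Then a bounded-error unitary 2QFA needs time $2^{\Omega(n)}$ to recognize $W_G$. A bounded-error unitary QTM with quantum heads and space $o(\log n)$ needs time $2^{n^{1-o(1)}}$.
\end{theorem}
\begin{proof}
Fix words $a,b$ that represent noncommuting elements of $A$, and a word $t$ that represents the generator of $\mathbb Z$. Given $x,y\in\{0,1\}^\ell$, form the words
\[
X=X_1\cdots X_\ell\,t^{-3\ell},\qquad Y=Y_1\cdots Y_\ell\,t^{-3\ell}.
\]
Here $X_i$ is $attt$ if $x_i=1$ and $tatt$ otherwise, while $Y_i$ is $bttt$ if $y_i=1$ and $ttbt$ otherwise. The lengths of $X$ and $Y$ are $O(\ell)$ and do not depend on $x$ or $y$.

Both words represent elements of the base group $\bigoplus_{\mathbb Z}A$. Some coordinate is $a$ in the first element and $b$ in the second exactly when $x_i=y_i=1$ for some $i$. Hence $XYX^{-1}Y^{-1}\in W_G$ if and only if $x$ and $y$ are disjoint. This gives $R_{W_G,3}(n)=\Omega(n)$. Now apply Theorems~\ref{thm:main} and~\ref{thm:qtm}.
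\end{proof}

Examples include $S_3\wr\mathbb Z$ and Thompson's group $F$, which contains $F\wr\mathbb Z$ \cite{GS99}.

\section{The Power of Intermediate Measurements}\label{sec:sep}

We now prove Theorem~\ref{thm:sep}. The machine uses its quantum head to toss a coin that is fair if $x$ and $y$ are disjoint and slightly biased otherwise. It then detects the bias by the method of Aaronson and Drucker \cite{AD11}. That method needs a very small rotation, which a finite transition table cannot contain. We obtain the rotation from a block of the input whose length is a Fibonacci number.

\subsection{The Language}

Let $F_1=F_2=1$ and $F_{i+2}=F_{i+1}+F_i$. Let $\phi=(1+\sqrt5)/2$, so that $F_{i+1}-\phi F_i=(-1/\phi)^i$. For $j\ge1$, let $G_j$ be the word
\[
a^{F_1}b\,a^{F_2}b\cdots a^{F_{5j}}b
\]
with its $j$th letter $b$ replaced by a new letter $d$. A \emph{well-formed} input is a string
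\[
G_j\ x_\ell a^\ell\cdots x_2a^\ell\,x_1a^\ell\ \$\ a^\ell y_1\,a^\ell y_2\cdots a^\ell y_\ell,
\qquad\ell=F_j,\quad x,y\in\{0,1\}^\ell .
\]
We call the blocks $a^\ell$ that follow $G_j$ \emph{rulers}. Let $L_{sep}$ consist of the well-formed inputs in which $x$ and $y$ are disjoint.

A well-formed input has length $\Theta(\ell^5)$, and the possible lengths grow geometrically. Cutting at $\$$ gives $R_{L_{sep}}(n)=\Omega(n^{1/5})$. The lower bound in Theorem~\ref{thm:sep} now follows from Theorem~\ref{thm:qtm}.

\subsection{The Algorithm}

Suppose that, for each tape symbol $\sigma$, we choose operators $E_{\sigma,\omega}$ on $\C^Q$ with $\sum_\omega E_{\sigma,\omega}^\dagger E_{\sigma,\omega}=I$, and that the head moves in a direction determined by the new state. This always defines a valid 2QFA. In particular, a 2QFA can carry out the steps of a 2QCFA, which has a classical control, a classical head and a few qubits.

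We also use a standard fact. An unbiased random walk that starts at the first cell of a block of $p$ cells leaves by the far end with probability $1/(p+1)$. It leaves the block after $p$ steps in expectation.

\paragraph{Checking the format.}
The machine first checks deterministically that the input matches
\[
(a^+b)^*\,a^+d\,(a^+b)^+\,(\{0,1\}a^+)^+\,\$\,(a^+\{0,1\})^+
\]
and that its first two blocks of $a$'s have length one. Such an input is well formed exactly when the following equations hold.
\begin{itemize}
\item From the third block of the prefix on, each block is as long as the previous two together.
\item The prefix has four times as many blocks after $d$ as before it.
\item Consecutive rulers have equal length.
\item The block ended by $d$ is as long as the ruler to the right of $\$$, and this length is the number of bits on each side of $\$$.
\end{itemize}

Each equation says that a signed count of symbols is zero. The count is taken either over consecutive blocks or between fixed landmarks. Following \cite{AW02}, the machine tests an equation by rotating a fresh qubit through $2\pi\phi$ times the count and then measuring it. It rejects if it sees $\ket1$. A true equation never causes rejection. A false one causes rejection with probability $\Omega(n^{-2})$, because $2\phi$ is a quadratic irrational.

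After each sweep through all the equations, the machine leaves this phase with probability $(n+1)^{-3}$, using three random walks across the input. Well-formed inputs always pass, and other inputs pass with probability $O(1/n)$. The expected time is polynomial.

\paragraph{Tossing a biased coin.}
Consider the following classical procedure, which starts at $\$$ and works outward on one side. At each ruler in turn, perform a random walk from its inner end. If the walk leaves by the outer end, \emph{select} the bit found there and return to $\$$. Otherwise, move on to the next ruler. If no ruler remains, return to $\$$ without selecting a bit. On a well-formed input, the $i$th bit is selected with probability
\[
p_i=\frac1{\ell+1}\Big(\frac{\ell}{\ell+1}\Big)^{i-1}\ge\frac1{3(\ell+1)} .
\]
The procedure reads only a \emph{masked} version of the tape, in which $0$ and $1$ look alike, and $b$ and $\#_R$ look alike.

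To toss the coin, the machine picks uniform bits $\alpha,\beta$ and prepares a \emph{side} qubit in the state $(\ket L+\ket R)/\sqrt2$. It then runs the procedure, with ``outward'' meaning left when the side is $L$ and right when it is $R$. The outcome of each step records only the classical control state, the masked symbol, and the random choice made. On selecting a cell that contains $\sigma\in\{0,1\}$, the machine applies $\mathrm{diag}((-1)^{\alpha\sigma},(-1)^{\beta\sigma})$ to the side qubit. These rules define operators $E_{\sigma,\omega}$ of the required kind.

On a well-formed input, the two masked sides are mirror images. So the two branches give identical outcomes with identical amplitudes, and they return to $\$$ at the same step. If the $i$th bit was selected, the side qubit is then
\[
\big((-1)^{\alpha x_i}\ket L+(-1)^{\beta y_i}\ket R\big)/\sqrt2 .
\]
A measurement in the Hadamard basis yields the bit $\nu=\alpha x_i\oplus\beta y_i$. If no bit was selected, it yields $\nu=0$. The result of the toss is $\xi=(-1)^{\alpha+\beta+\nu}$. Averaging over $\alpha$ and $\beta$ gives
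\[
\mu:=\E\xi=\sum_ip_ix_iy_i .
\]
Thus $\mu=0$ if $x$ and $y$ are disjoint, and $\mu\ge1/(3(\ell+1))$ otherwise. Successive tosses are independent, and they leave the machine's other qubits untouched.

On an ill-formed input the branches may decohere. Even then, the sequence of outcomes is distributed as an equal mixture of the two classical runs. So a toss takes polynomial expected time and ends with the head at $\$$.

\paragraph{Detecting the bias.}
Rotating a qubit through $2\pi\phi$ for each $a$ in the last block of $G_j$ produces a net rotation through an angle $\vartheta$ with
\[
|\vartheta|=2\pi\phi^{-5j}=\Theta(\ell^{-5}).
\]
Let $N=(\ell+1)^4$. The machine repeats the following round until it halts. It generates the stated probabilities by random walks on the ruler to the right of $\$$.
\begin{enumerate}[(1)]
\item Set a qubit to $\ket0$.
\item Toss the coin and rotate the qubit through $\xi\vartheta$. With probability $1-1/N$, repeat this step.
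\item Measure the qubit, and reject if the result is $\ket1$.
\item Accept with probability $(\ell+1)^{-5}$.
\end{enumerate}

Let $t$ be the number of tosses in a round, and let $S$ be the sum of their results. The variable $t$ is geometric with mean $N$ and is independent of the results. The round rejects with probability $\E\sin^2(\vartheta S)$.

If $\mu=0$, this probability is at most $\vartheta^2\E S^2=\vartheta^2N=O(\ell^{-6})$.

Now suppose $\mu\ge1/(3(\ell+1))$. We have $N\le t\le2N$ with probability $\Omega(1)$. For each such $t$, Chebyshev's inequality gives $S\ge\mu t/2=\Omega(\ell^3)$ with probability $1-O(\ell^{-2})$. Also $|\vartheta S|\le2N|\vartheta|=O(1/\ell)$. So, for large $\ell$, the round rejects with probability $\Omega(\vartheta^2\ell^6)=\Omega(\ell^{-4})$.

A round that does not reject accepts with probability $\Theta(\ell^{-5})$. The error on well-formed inputs is therefore $O(1/\ell)$. The machine decides the finitely many short inputs by a table, so its error is at most $1/3$ on every input.

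Finally, on any input that reaches this phase, a round takes polynomial expected time and halts with probability at least $(n+1)^{-5}$. The total expected time is polynomial. This completes the proof of Theorem~\ref{thm:sep}.\qed

\section{Discussion}\label{sec:discussion}

We have shown that a small-space quantum machine can be simulated across a cut with $O(\log T)$ classical bits for each stretch of coherent evolution, however often its head crosses the cut. This gives exponential time lower bounds for unitary machines with quantum heads. It also separates those machines from ones that make intermediate measurements.

Our theorem complements Remscrim's \cite{Rem21} and does not contain it. His allows a measurement at every step but needs a classical head. Ours allows a quantum head but charges for each click. The language $L_{sep}$ shows that no bound of the form $R_L(n)=O(\log T(n))$ holds when both resources are unrestricted. We have no superpolynomial lower bound in that case.

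\begin{openProb}
Is there a language in deterministic logarithmic space that no 2QFA with unrestricted intermediate measurements recognizes with bounded error in polynomial time?
\end{openProb}

We have also not given a matching upper bound for Corollary~\ref{cor:intro}. Exponential time may be insufficient for $L_{disj}$.

\begin{openProb}
Does any Kondacs--Watrous automaton recognize $L_{disj}$ with bounded error, in any amount of time?
\end{openProb}

Palindromes, the central example in \cite{AW02,Rem21}, have constant randomized communication complexity for any fixed number of cuts. Theorem~\ref{thm:main} therefore says nothing about them. Crossing functions may still help: a lower bound would follow from two distinct words of equal length whose crossing functions are extremely close.

\begin{openProb}
Do Kondacs--Watrous automata need superpolynomial time to recognize palindromes?
\end{openProb}

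\end{document}
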